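\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Norm}{Nm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
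\newcommand{\cN}{\mathcal N}
\newcommand{\Ad}{\mathbb A_{\Q,\infty}}
\newcommand{\Xbar}{\bar X}
\newcommand{\Ubar}{\bar U}
\newcommand{\HH}{\mathrm H}

\begin{document}

\title[Orders of obstructions to the integral Hasse principle]{The orders of Brauer--Manin obstructions to the integral Hasse principle on log K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all orders of Brauer--Manin obstructions to the integral Hasse principle on ample log K3 surfaces over $\Q$. There are $32$ of them, the largest being $72$, and the prime orders are $2$, $3$, $5$ and $7$. On affine log K3 surfaces which need not be ample, every non-trivial finite abelian group occurs as a minimal obstructing group.
\end{abstract}

\maketitle

\section*{Introduction}

Lyczak \cite{Lyczak} constructed log K3 surfaces over $\Q$ on which a Brauer class of order $5$ obstructs the integral Hasse principle. His surfaces are \emph{ample} in the sense of Harpaz \cite{Harpaz}, that is, they are complements of anticanonical divisors in del Pezzo surfaces. In this paper we find the complete list of orders which such an obstruction can have, both with and without the assumption of ampleness.

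\subsection*{Main results}

Let $\cU/\Z$ be a model of a variety $U/\Q$. Following Colliot-Th\'el\`ene and Xu \cite{CTXu}, we say that a class or a subgroup of $\Br U$ \emph{obstructs the integral Hasse principle} if $\cU$ has integral adelic points, but none orthogonal to it. As in \cite{Lyczak}, the \emph{order} of the obstruction given by a class is its order in $\Br U/\Br\Q$.

Write $\cM=\{1,2,\ldots,10,12\}$ for Mazur's list of the orders of rational torsion points on elliptic curves over $\Q$. Let $\cN$ be the set of products $mn>1$ with $1\le m\le 6$ and $n\in\cM$, so that
\begin{multline*}
\cN=\{2,3,4,5,6,7,8,9,10,12,14,15,16,18,20,21,24,25,\\
27,28,30,32,35,36,40,42,45,48,50,54,60,72\}.
\end{multline*}

\begin{thm}[Theorems~\ref{thm:upper} and~\ref{thm:model}]\label{thm:A}
The orders of Brauer--Manin obstructions to the integral Hasse principle on ample log K3 surfaces over $\Q$ are precisely the elements of $\cN$. More precisely:
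\begin{enumerate}
\item Let $U=X\backslash C$ be a log K3 surface over $\Q$ whose boundary $C\neq\emptyset$ is ample or smooth. Then the order of every non-zero element of $\Br U/\Br\Q$ lies in $\cN$.
\item For every $N\in\cN$ there are $f,g\in\Z[t]$ of degree at most $4$ and $6$ such that
\[
\cU\colon\quad y^2=x^3+f(t)x+g(t)\quad\subseteq\ \Aff^3_\Z
\]
is a model of the complement $U$ of a smooth anticanonical curve in a del Pezzo surface of degree $1$, and $\cU$ has an order $N$ obstruction to the integral Hasse principle.
\item On this model every obstructing subgroup of $\Br U/\Br\Q$ contains an element of order $N$.
\end{enumerate}
\end{thm}

The last part says that these obstructions are not explained by classes of smaller order. The proof also shows that for a smooth boundary the orders of \emph{algebraic} obstructions are precisely $2$, $3$, $4$, $5$ and $6$. We do not determine which orders occur on del Pezzo surfaces of a given degree $d\ge2$.

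Without a hypothesis on the boundary there is no restriction at all.

\begin{thm}[Theorem~\ref{thm:any}]\label{thm:B}
Let $B$ be a non-trivial finite abelian group. There is a smooth affine scheme $\cU/\Z$ with geometrically integral fibres and the following properties.
\begin{enumerate}
\item The generic fibre $U$ is a $\Q$-rational log K3 surface whose boundary is a cycle of four curves.
\item We have $\Br U/\Br\Q=\Br_1U/\Br\Q\cong B$.
\item The group $B$ obstructs the integral Hasse principle on $\cU$, and no proper subgroup does.
\end{enumerate}
\end{thm}

In particular every integer $N\ge2$ is the order of an algebraic obstruction on a log K3 surface over~$\Q$.

\subsection*{Earlier work on log K3 surfaces}

The integral Brauer--Manin obstruction has been studied on affine cubic surfaces \cite{CTW,CTWX,LMU,Alfaraj,TianWei}, on affine quartic del Pezzo surfaces \cite{JS} and on complements of plane curves \cite{KT}. As far as we know, the order $5$ of \cite{Lyczak} is the largest that has appeared for a log K3 surface. In that paper $5$ is described as the largest possible prime order, on the basis of the table of algebraic Brauer groups by Bright and Lyczak \cite{BL}. This argument concerns algebraic classes on the complement of an irreducible curve in a del Pezzo surface. Theorem~\ref{thm:A} shows that transcendental classes on the same surfaces add exactly one prime, and Theorem~\ref{thm:B} that other boundaries add all primes.

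Bright and Lyczak also bound $\Br U/\Br\Q$ uniformly for smooth anticanonical curves in del Pezzo surfaces of degree at most $7$. Following \cite{CTW}, they relate residues along the boundary to torsion points on elliptic curves, and our proof of Theorem~\ref{thm:A}(1) starts from the same idea. Most of our work goes into showing that every order allowed by this bound occurs.

For rational points, Berg, Pagano, Poonen, Stoll, Triantafillou, Viray and Vogt \cite{Many} found conic bundles on which all of $(\Z/2\Z)^r$ is needed for the obstruction. Liang and Liu \cite{LiangLiu} treated arbitrary finite abelian groups using normic bundles over $\PP^1$. Theorem~\ref{thm:B} is a counterpart for integral points within the class of log K3 surfaces. From \cite{Many} we take the idea of writing the set of non-zero characters of $B$ as a sum of local contributions.

\subsection*{A construction through Halphen surfaces}

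We never write down an algebra of order $N=mn$. Instead we blow up $m$ points on a del Pezzo surface of degree $m$ so as to get a genus one fibration $Y\to\PP^1$ with a fibre of multiplicity $n$ at infinity. Its Jacobian is the Weierstrass equation of Theorem~\ref{thm:A}, and $Y$ defines a Brauer class on it.

We arrange that for $t$ in an arithmetic progression the curve $Y_t$ contributes only at one prime $p$. At that prime it has period $N$, while its Jacobian has exactly $N$ points over $\F_p$. By local duality the invariant then vanishes only at points which reduce to the origin, and these are not integral. So the model comes from a congruence condition on $t$ and a scaling of $x$ and $y$. We do not claim that it is minimal.

\subsection*{Outline}

Section~\ref{sec:prelim} collects known results. In Section~\ref{sec:upper} we bound the orders of Brauer classes. The surfaces $Y$ are built in Section~\ref{sec:halphen}, and in Section~\ref{sec:model} we pass to their Jacobians and compute the obstruction. Section~\ref{sec:any} proves Theorem~\ref{thm:B} and does not depend on Sections~\ref{sec:upper}--\ref{sec:model}.

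\subsection*{Notation and conventions}

A bar over a variety denotes base change to an algebraic closure. We put $\Br_1U=\ker(\Br U\to\Br\Ubar)$ and write $\Br U/\Br\Q$ for the quotient by the image of $\Br\Q$. The local reciprocity maps $\rec_\ell$ send uniformisers to arithmetic Frobenius elements. A \emph{root} of a smooth projective geometrically rational surface $S$ is a class $\alpha\in\Pic\bar S$ with $\alpha^2=-2$ and $\alpha\cdot K_S=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log K3 surfaces}

\begin{dfn}
A \emph{log K3 surface} is a geometrically simply connected surface $U=X\backslash C$, where $X$ is smooth and projective and $C$ is an anticanonical divisor with simple normal crossings. It is \emph{ample} if $C$ is ample. We always assume that $C\ne\emptyset$.
\end{dfn}

By \cite[Sections~2 and~3.1]{Harpaz} the surface $\Xbar$ is rational, and $\bar C$ is either a smooth connected curve of genus one or a cycle of at least two smooth rational curves. Moreover the units on $\Ubar$ are constant and $\Pic\Ubar$ is torsion free. Whenever the units on $\Ubar$ are constant, the Hochschild--Serre spectral sequence embeds $\Br_1U/\Br\Q$ in $\HH^1(\Q,\Pic\Ubar)$.

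We use the standard theory of del Pezzo surfaces \cite{Manin}. In particular a del Pezzo surface of degree at least $5$ with a rational point is rational over the ground field, and in degree $5$ there always is such a point \cite{SD}.

\subsection{Curves of genus one}

Let $E$ be an elliptic curve with origin $O$ over a field $k$ of characteristic~$0$. The \emph{period} of a torsor $D$ is its order in $\HH^1(k,E)$. Its \emph{index} is the least positive degree of a divisor on $D$, which is also the least degree of a closed point. The two have the same prime factors. We identify $\Pic^0\bar D$ with $E(\bar k)$. A class in $\HH^1(k,E[m])$ is called \emph{Kummer} if it is in the image of the boundary map $\kappa\colon E(k)\to\HH^1(k,E[m])$.

\begin{prop}\label{prop:tate}
\begin{enumerate}
\item The classes in $\Br E$ which vanish at $O$ form a group naturally isomorphic to $\HH^1(k,E)$. Evaluating them gives the bilinear Tate pairing
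\[
\langle\ ,\ \rangle\colon E(k)\times\HH^1(k,E)\to\Br k,
\]
for which dual isogenies are adjoint. A point $P\in E(k)$ is the class of a line bundle on $D$ if and only if $\langle P,D\rangle=0$.
\item If $k=\Q_p$ the pairing identifies $\HH^1(k,E)$ with the group of continuous characters of $E(k)$, and the period of a torsor equals its index.
\item There is a map $\Ob\colon\HH^1(k,E[m])\to(\Br k)[m]$, compatible with field extensions and zero on Kummer classes, such that the torsor of $\xi$ has a divisor of degree $m$ if $\Ob(\xi)=0$. It satisfies
\[
\Ob(j\xi)=j^2\Ob(\xi)\quad\text{and}\quad\Ob(\xi+\eta)=\Ob(\xi)+\Ob(\eta)+\xi\cup\eta,
\]
where the cup product comes from the Weil pairing. If $\xi$ lifts $D$ then $\kappa(P)\cup\xi=\pm\langle P,D\rangle$ with a universal sign.
\end{enumerate}
\end{prop}

\begin{proof}
The first two parts are due to Tate and Lichtenbaum, see \cite{Li68,Li69} and \cite[I.3]{Milne}. The map in the third part is O'Neil's period-index obstruction \cite{ONeil}, which is quadratic by a theorem of Zarhin; see also \cite{ClarkSharif}.
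\end{proof}

\subsection{Brauer--Manin obstruction}

The set of integral adelic points of $\cU$ is $\cU(\Ad)=U(\R)\times\prod_\ell\cU(\Z_\ell)$. An element $(P_v)$ is \emph{orthogonal} to $\cA\in\Br U$ if $\sum_v\inv_v\cA(P_v)=0$. This depends only on $\cA$ modulo $\Br\Q$, and it holds for points of $\cU(\Z)$. Each map $\inv_v\cA$ is locally constant on $U(\Q_v)$. It vanishes on $\cU(\Z_\ell)$ for almost all $\ell$.

\section{The possible orders}\label{sec:upper}

Let $U=X\backslash C$ be a log K3 surface over $\Q$. We look first at transcendental classes and then at algebraic ones. The description of $\Br\Ubar$ in the next proof is well known, compare \cite{CTW,BL,CTWX}.

\begin{lem}\label{lem:transc}
Let $n$ be the order of a Galois invariant element of $\Br\Ubar$. If $C$ is smooth then $n\in\cM$. If $\bar C$ is a cycle then $n\in\{1,2,3,4,6\}$.
\end{lem}

\begin{proof}
Since $\Br\Xbar=0$, a class is determined by its residues along $\bar C$. Suppose that $C$ is smooth with Jacobian $E$. By purity the residue lies in $\HH^1(\bar C,\Z/n\Z)=\Hom(E[n],\Z/n\Z)$, and it is a Galois invariant surjection. The quotient of $E$ by its kernel has a rational point of order $n$. Hence $n\in\cM$ by Mazur's theorem \cite{Mazur}.

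Now let $\bar C$ be a cycle. The residue along a component is unramified outside the two nodes on it. So it is determined by its second residue in $\Q/\Z(-1)$ at either node, and these two are opposite. The second residues along the two branches at a node are opposite as well. Fixing a node and a branch thus gives an injection $\Br\Ubar\to\Q/\Z(-1)$ which commutes with each Galois element up to sign. It follows that the cyclotomic character modulo $n$ takes only the values $\pm1$.
\end{proof}

\begin{lem}\label{lem:algsmooth}
If $C$ is smooth then every element of $\Br_1U/\Br\Q$ has order at most $6$.
\end{lem}

\begin{proof}
Every $-1$-curve meets $C$ transversally in one point. So contracting $X$ to a minimal surface over $\Q$ keeps $C$ smooth and anticanonical, and replaces $U$ by an open subset. This can only enlarge $\Br_1U/\Br\Q$. The new $\Ubar$ need not be simply connected, but its units are still constant. By \cite{Isk} we may therefore assume that $X$ is a conic bundle or a del Pezzo surface of some degree $d$. We bound the orders in $\HH^1(\Q,\Pic\Ubar)$.

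From $\Pic\Ubar=\Pic\Xbar/\Z C$ we get an exact sequence
\begin{equation}\label{eq:les}
\HH^1(\Q,\Pic\Xbar)\to\HH^1(\Q,\Pic\Ubar)\to\HH^2(\Q,\Z)\to\HH^2(\Q,\Pic\Xbar).
\end{equation}
Intersecting with an invariant class $L\in\Pic\Xbar$ shows that $C\cdot L$ kills the kernel of the last map.

For a conic bundle let $L$ be the class of a fibre, so $C\cdot L=2$. Let $V\subseteq\Pic\Xbar$ be generated by the components of fibres. As $\Pic\Xbar/V\cong\Z$ and $\HH^1(\Q,\Z)=0$, the group $\HH^1(\Q,\Pic\Xbar)$ is a subquotient of $\HH^1(\Q,V/\Z L)$. The latter is killed by $2$, because $V/\Z L$ is a sum of modules induced from lattices of rank one. So all orders divide $4$.

If $d\ge5$ then $\HH^1(\Q,\Pic\Xbar)=0$ by \cite[Theorem~29.3]{Manin}, and there is an $L$ with $1\le C\cdot L\le6$. Indeed, take $C$ for $d=5,6$, an invariant $-1$-curve for $d=7$ and for the blowup of the plane in a point, $C/2$ for a form of $\PP^1\times\PP^1$, and $C/3$ for $d=9$.

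For $d\le4$ the result can be read off from the computations in \cite{BL} and the lists cited there. Here is a direct argument. The group $\Pic\Ubar$ is the weight lattice $P$ of $D_5$, $E_6$, $E_7$ or $E_8$, and Galois acts through the Weyl group $W$. Every cocycle has the form $\sigma\mapsto\sigma x-x$ with $x\in P\otimes\Q$. The formula $y\mapsto x+\sigma(y-x)$ defines an action through $P\rtimes W$ which fixes $x$. So this action permutes the vertices of the smallest face of an alcove containing $x$.

We use the following facts from \cite[VI.2]{Bourbaki}. The vertices of an alcove have distinct types, indexed by the nodes of the extended Dynkin diagram, and $P\rtimes W$ acts on types by diagram automorphisms. A vertex $v$ whose type has mark $n_v$ satisfies $n_vv\in P$. Let $b$ be the barycentre of the orbit of a vertex $v$ of our face, and let $k$ be the size of this orbit. Then $\sigma b-b=\sigma x-x$ and $kn_vb\in P$, so $kn_v$ kills the class of the cocycle. Now $kn_v$ is at most the sum of the marks in an orbit of the diagram automorphisms. These sums are $4,4$ for $D_5$, they are $3,6,3$ for $E_6$ and $2,4,6,4,2$ for $E_7$, and for $E_8$ they are the marks themselves. None exceeds $6$.
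\end{proof}

\begin{lem}\label{lem:algcycle}
If $\bar C$ is an ample cycle then the exponent of $\Br_1U/\Br\Q$ lies in $\cM$.
\end{lem}

\begin{proof}
Note that $\cM$ is closed under taking divisors. Let the components of $\bar C$ have anticanonical degrees $d_1,\ldots,d_r\geq1$ with sum $d$. Their self-intersections are $d_i-2$, and $\Pic\Ubar$ is free of rank $10-d-r$. If this rank is at most $2$ then Galois acts through a group of order dividing $8$ or $12$, and we are done.

Otherwise $d+r\le7$. Consider \eqref{eq:les} with $\Z$ replaced by the free module on the components. Intersecting with the components shows that the kernel of the last map is killed by the absolute value $\Delta$ of the determinant of their intersection matrix. So $e\Delta$ kills $\HH^1(\Q,\Pic\Ubar)$, where $e$ is the exponent of $\HH^1(\Q,\Pic\Xbar)$. The table lists all cases, with the known bounds for $e$ in degree $d$ taken from \cite[Table~1]{BL}.
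\[
\begin{array}{c|cccccccc}
(d_i)&(1,1)&(1,2)&(1,1,1)&(1,3)&(2,2)&(1,1,2)&(1,4)&(2,3)\\\hline
\Delta&3&4&4&5&4&4&6&4\\
e\le&4&3&3&2&2&2&1&1
\end{array}
\]
In each case $e\Delta\in\cM$.
\end{proof}

\begin{thm}\label{thm:upper}
If $C$ is ample or smooth then the order of every non-zero element of $\Br U/\Br\Q$ lies in $\cN$.
\end{thm}

\begin{proof}
The order of $\cA$ is $mn$, where $n$ is its order in $\Br\Ubar$ and $m$ is the order of $n\cA$ in $\Br_1U/\Br\Q$. By the three lemmas one factor is at most $6$ and the other lies in $\cM$.
\end{proof}

\section{Halphen surfaces with fibres of period $N$}\label{sec:halphen}

Fix $1\le m\le6$ and $n\in\cM$ with $N=mn\ge2$. Let $p$ be the least prime greater than $\max(N,4)$. We will construct in turn an elliptic curve $E$, a torsor $D$ under $E$, a del Pezzo surface $S$ containing $D$, and a blowup $Y$ of $S$.

\subsection{The multiple fibre}

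\begin{lem}\label{lem:E}
There is an elliptic curve $E/\Q$ with good reduction at $p$ and a point $T\in E(\Q)$ of order $n$ such that
\begin{enumerate}
\item the group of $\F_p$-points of $E'=E/\langle T\rangle$ is cyclic of order $N$;
\item $E(\R)$ has two components and $T$ lies on the identity component.
\end{enumerate}
\end{lem}

\begin{proof}
Put $a=p+1-N$. From the list $\cN$ we see that $0<a\le4$ if $p\le7$, and $0<a\le6$ in general. So $p\nmid a$ and $a\le2\sqrt p$. Under these two conditions there is an elliptic curve $E'_0/\F_p$ whose group of points is cyclic of order $p+1-a=N$, see \cite{Ruck}. Let $E_0$ be its quotient by the subgroup of order $m$ of $E_0'(\F_p)$. The endomorphism $1-\mathrm{Frob}$ of $E_0'$ has kernel $E_0'(\F_p)$. It therefore induces an isogeny $E_0\to E'_0$ whose kernel is generated by a point $T_0\in E_0(\F_p)$ of order $n$.

The second condition is open in the real topology, and it holds for the point $1/n$ on $\mathbb C/(\Z+\Z i)$. For $n\geq4$ the pairs $(E,T)$ are parametrised by the smooth scheme $Y_1(n)$ over $\Z[1/n]$, whose generic fibre is open in $\PP^1_\Q$ because $n\in\cM$. For $n=1,2,3$ we use the families $y^2=x^3+ax+b$, $y^2=x(x^2+ax+b)$ and $y^2+axy+by=x^3$ with parameters $a,b$. In all cases weak approximation at $p$ and $\infty$ gives a pair which reduces to $(E_0,T_0)$ and satisfies the second condition.
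\end{proof}

Let $\pi\colon E\to E'$ be the quotient map and $\hat\pi$ its dual.

\begin{dfn}\label{dfn:Z}
Let $Z/\Q_p$ be the torsor under $E'$ which corresponds to a character
$E'(\Q_p)\to E'(\F_p)\cong\frac1N\Z/\Z$. Put $c=\hat\pi_*[Z]\in\HH^1(\Q_p,E)$.
\end{dfn}

The curve $Z$ has period $N$. Isogenous curves over $\F_p$ have equally many points, so $\pi(E(\F_p))$ has order $N/n=m$. From $\langle P,c\rangle=\langle\pi P,Z\rangle$ we conclude that
\begin{equation}\label{eq:c}
mc=0\quad\text{and}\quad\langle T,c\rangle=0.
\end{equation}
We now make $c$ global without increasing its index. The method, an auxiliary prime combined with reciprocity for $\Ob$, is familiar from the period-index problem \cite{ClarkSharif,Sharif}.

\begin{lem}\label{lem:D}
There is a torsor $D/\Q$ under $E$ with class $c$ over $\Q_p$, such that the index of $D$ divides $m$, the set $D(\R)$ is non-empty and $T$ is the class of a line bundle on $D$.
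\end{lem}

\begin{proof}
We use only \eqref{eq:c} and the fact that $p\nmid m$ is a prime of good reduction. The index of a sum of torsors divides the product of their indices. So we may treat the primary components of $c$ separately and assume that $m$ is a prime power.

It is enough to find $\xi\in\HH^1(\Q,E[m])$ and a prime $q\ne p$ such that $\xi$ is Kummer at all places other than $p$ and $q$, while $\xi_p$ lifts $c$ and $\Ob(\xi_p)=0$. Indeed, let $D$ be the torsor of $\xi$. The elements $\Ob(\xi)$ and $\langle T,D\rangle$ of $\Br\Q$ then vanish at all places other than $q$, so they are zero.

Let $\Sel$ be the finite group of classes which are Kummer at all places other than $p$, and let $I$ be its image in $\HH^1(\Q_p,E)[m]$. By reciprocity $\Ob$ vanishes on $\Sel$, so we are done if $c\in I$. Assume that $c\notin I$.

The Kummer classes over $\Q_p$ are the unramified ones, so $E(\Q_p)/m\cong E[m]/(\mathrm{Frob}-1)$. The character $\langle\ ,c\rangle$ thus comes from a homomorphism $\beta\colon E[m]\to\frac1m\Z/\Z$ which is invariant under the local Galois group. Let $\iota\colon\mu_m\to E[m]$ be its Cartier dual, and let $\eta=\iota_*(p)$ be the image of $p\in\Q_p^\times/\Q_p^{\times m}=\HH^1(\Q_p,\mu_m)$. Choose $\sigma\in\Gal(\bar\Q_p/\Q_p)$ lifting $\rec_p(p)$. Local class field theory gives
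\begin{equation}\label{eq:symbol}
\inv_p(s\cup\eta)=\pm\beta(s(\sigma))
\end{equation}
for every local cocycle $s$, with a universal sign. Taking $s$ unramified shows that $\eta$ lifts $\pm c$. After changing the signs of $\beta$ and $\iota$ if necessary, it lifts $c$.

The image of $\iota$ is cyclic, hence isotropic, so $2\Ob(\eta)=\eta\cup\eta=0$. If $\Ob(\eta)=0$ put $\xi_p=\eta$. Otherwise $m$ is a power of $2$ and $\Ob(\eta)$ has invariant $\frac12$. Then $c$ has even order modulo $I$, and local duality provides a $P\in E(\Q_p)$ with $\langle P,I\rangle=0$ and $\inv_p\langle P,c\rangle=\frac12$. In this case put $\xi_p=\eta+\kappa(P)$. In both cases $\xi_p$ lifts $c$, we have $\Ob(\xi_p)=0$, and $s\cup\xi_p=s\cup\eta$ for all $s\in\Sel$.

Represent the elements of $\Sel$ by cocycles. Let $F/\Q$ be a finite Galois extension through which these cocycles and the action on $E[m]$ factor. By Chebotarev's theorem there is a prime $q\nmid mp$, unramified in $F$, and a place above it whose Frobenius is $\sigma|_F$. Then $\beta$ and $\iota$ are also defined over $\Q_q$. Put $\xi_q=-\iota_*(q)$. Formula \eqref{eq:symbol} and its analogue at $q$ give
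\[
\inv_p(s\cup\xi_p)+\inv_q(s\cup\xi_q)=0\quad\text{for all }s\in\Sel.
\]
At each place the Kummer classes are their own annihilator. So by Poitou--Tate duality \cite[I.4.10]{Milne} this identity means that there is a global class which equals $\xi_p$ at $p$, differs from $\xi_q$ by a Kummer class at $q$, and is Kummer elsewhere.
\end{proof}

\subsection{A del Pezzo surface through the torsor}

The condition $m\le6$ is needed for the next step.

\begin{lem}\label{lem:S}
There is a del Pezzo surface $S/\Q$ of degree $m$ containing $D$ as an anticanonical divisor such that
\begin{enumerate}
\item $S(\Q)$ is non-empty;
\item $S(\R)$ is connected;
\item no root of $S$ restricts to an element of $\langle T\rangle\subseteq\Pic^0\bar D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta$ be the union of the images of $\langle T\rangle$ under the finitely many automorphisms of the elliptic curve $\bar E$. Call a del Pezzo surface with anticanonical divisor $D$ \emph{good} if no root restricts to an element of $\Theta$. In a smooth family of such surfaces the roots form a finite \'etale cover of the base, and restriction is a morphism from this cover to $E$. So being good is a Zariski open condition.

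Suppose first that $m\le5$, and fix a divisor $H$ of degree $m$ on $D$. We begin by finding a good surface $S_0$ over $\R$ with $-K_{S_0}|_D\sim H$. Embed $D_\R$ in the plane by a line bundle $L$ of degree $3$. Choose $R_1,\ldots,R_{8-m}\in D(\R)$, define $R_{9-m}\in D(\R)$ by $3L-\sum R_i\sim H$, and blow up these $9-m$ points. The class of a line, the first $8-m$ exceptional classes and $K_{S_0}$ form a basis of the Picard group. A root is not a multiple of $K_{S_0}$, so its restriction to $D$ is a non-constant function of $(L,R_1,\ldots,R_{8-m})$. Real choices are Zariski dense, so we can make sure that no root restricts into $\Theta$. As $0\in\Theta$, the points are then distinct and there are no $-2$-curves. Hence $S_0$ is a good del Pezzo surface. Clearly $S_0(\R)$ is connected.

Let $z$ be an anticanonical section of $S_0$ which cuts out $D$. The anticanonical ring of $S_0$ modulo $z$ is the section ring of $(D_\R,H)$.

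\emph{The case $m\le4$.} Here $S_0$ is a sextic in $\PP(1,1,2,3)$, a quartic in $\PP(1,1,1,2)$, a cubic in $\PP^3$ or an intersection of two quadrics in $\PP^4$. Fix minimal generators and relations over $\Q$ for the section ring of $(D,H)$, and lift them to $S_0$. The equations of $S_0$ are then those of $D$ plus terms divisible by $z$. By adding multiples of powers of $z$ to the lifted generators, we can make them all vanish at a chosen point of $(S_0\backslash D)(\R)$. Then no pure power of $z$ occurs in the equations. Now replace the coefficients of the added terms by close rational numbers. The resulting surface $S$ contains $D$ and the rational point at which only $z$ is non-zero. It is still smooth and good, and $S(\R)$ is diffeomorphic to $S_0(\R)$.

\emph{The case $m=5$.} By the Buchsbaum--Eisenbud theorem, both $D\subseteq\PP^4_\Q$ and $S_0\subseteq\PP^5_\R$ are cut out by the $4\times4$ Pfaffians of an alternating $5\times5$ matrix of linear forms. Let $\Phi$ be such a matrix for $D$. Over $\mathbb C$, two matrices defining isomorphic smooth genus one curves differ by a substitution $\Phi\mapsto A\Phi A^{\mathsf T}$ and a linear change of variables \cite[Proposition~4.6]{Fisher}. So over $\mathbb C$ the surface $S_0$ is isomorphic to the one defined by $\Phi+z\Phi'$, for some constant alternating matrix $\Phi'$. This changes the embedding of $D$ only by an automorphism, so the latter surface is good. By openness some rational $\Phi'$ also gives a good del Pezzo surface $S$. Since $S$ has degree $5$ it is rational over $\Q$, which implies the first two properties.

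\emph{The case $m=6$.} Write $[D]=[D_2]+[D_3]$ with $[D_2]=3[D]$ and $[D_3]=-2[D]$. The curve $D$ maps to $D_i$, so the index of $D_i$ divides $6$. As its period divides $i$, so does its index. Take a map $D_2\to\PP^1$ of degree $2$. By Hilbert's irreducibility theorem infinitely many of its fibres are pairs of conjugate quadratic points. The differences $R\in E(\bar\Q)$ of these pairs take infinitely many values, whereas $E$ has only finitely many torsion points of degree at most $2$. So we find a quadratic field $K$ which splits $D_2$, and a point $R\in E(K)$ of infinite order whose conjugate is $-R$.

Over $K$ the curve $D$ is isomorphic to $D_3$. It thus carries a line bundle $L$ of degree $3$, and $3R$ is the class of a line bundle. Let $L'$ be the conjugate of $L$. Adding $3jR$ to $L$ changes $L-L'$ by $6jR$, so we may assume that $L-L'\notin\Theta$. The bundle $L$ embeds $D$ in the Weil restriction $W$ of $\PP^2_K$ to $\Q$. Geometrically this is the map to $\PP^2\times\PP^2$ given by $L$ and $L'$. Let $V$ be the space of forms of bidegree $(1,1)$ on $W$ which vanish on $D$.

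Over $\bar\Q$, blow up the plane containing $D$ by means of $L$ in a general divisor $R_1+R_2+R_3\in|2L-L'|$. The roots restrict to $\pm(L-L')$ and the $R_i-R_j$, so this is a good del Pezzo surface of degree $6$. Its two contractions to $\PP^2$ embed it in $\bar W$, compatibly with $D$, as the base locus of a pencil in $V$. Up to scalars it has just one anticanonical section vanishing on $D$, so $\dim V=3$. By openness a general pencil in $V$ cuts out a good del Pezzo surface, on which the remaining forms in $V$ cut out $D$. Such a pencil consists of the forms in $V$ vanishing at $w$, for any point $w\notin D$ of this surface. So the rational map which sends $w\in W$ to the pencil of forms vanishing at $w$ is dominant. Since $W(\Q)$ is Zariski dense, we obtain a good surface $S/\Q$ with a rational point. It is rational over $\Q$, so $S(\R)$ is connected.
\end{proof}

\subsection{Fibres of the Halphen surface}

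Put $H=-K_S|_D$. By Lemma~\ref{lem:D} the linear system $|H-T|$ is isomorphic to $\PP^{m-1}_\Q$. Its reduced members which contain a real point form a non-empty open subset of $\PP^{m-1}(\R)$. So those defined over $\Q$ are Zariski dense.

\begin{dfn}
Let $Y$ be the blowup of $S$ in a sufficiently general reduced divisor $P_1+\cdots+P_m\in|H-T|$ which is defined over $\Q$ and contains a real point. We write $e_i$ for the exceptional curves, and $D$ for the strict transform of $D$.
\end{dfn}

We have $D\sim-K_Y$ and $\mathcal O_Y(D)|_D=T$. So $Y$ is a Halphen surface of index $n$. The next lemma is a form of the classical description of the unnodal ones, compare \cite[Section~2]{CantatDolgachev}. Its proof specifies the meaning of ``sufficiently general''.

\begin{lem}\label{lem:pencil}
There is a genus one fibration $t\colon Y\to\PP^1_\Q$ whose fibre over $\infty$ is $nD$ and whose other fibres are geometrically integral. The period of the generic fibre divides $N$.
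\end{lem}

\begin{proof}
The line bundle $jT$ on $D$ has no cohomology for $0<j<n$ and is trivial for $j=n$. Using $\HH^1(Y,\mathcal O_Y)=0$ and induction we find $h^0(jD)=1$ and $h^1(jD)=0$ for $0\le j<n$. Then $h^0(nD)=2$, and some section vanishes nowhere on $D$. This defines $t$. The fibres are geometrically connected, since otherwise the Stein factorisation would give $h^0(nD)>2$. They have genus one by adjunction. The divisor $\sum e_i$ has degree $mn$ on the generic fibre.

If a fibre other than $nD$ is $k\Gamma$, then intersecting with $e_1$ gives $k\mid n$, so $\Gamma\sim(n/k)D$. The values of $h^0$ force $k=1$.

A component of a reducible fibre is a $-2$-curve disjoint from $D$. It is therefore enough to show that no root $\alpha$ of $Y$ restricts into $\langle T\rangle$. This condition depends only on $\alpha$ modulo $\Z D$. As $K_Y^\perp/\Z K_Y$ is negative definite, there are finitely many cases. Write $\alpha=\beta-\sum b_ie_i$ with $\beta\in\Pic\bar S$. If all $b_i$ equal $b$, then $\alpha-bD$ is a root of $S$ and Lemma~\ref{lem:S} applies. Otherwise $\beta|_D-\sum b_iP_i$ is a non-constant function on the irreducible variety of tuples $(P_i)$ with $\sum P_i\sim H-T$. It avoids $\langle T\rangle$ for a general divisor.
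\end{proof}

We can now describe the fibres $Y_t$ over each completion of $\Q$.

\begin{prop}\label{prop:fibres}
For every $t\in\R$ the set $Y_t(\R)$ is non-empty. For every prime $\ell$ there is a non-empty open set $\Omega_\ell\subseteq\Q_\ell$ such that for $t\in\Omega_\ell$ the curve $Y_t$ is smooth and the following hold.
\begin{enumerate}
\item If $\ell\ne p$ then $Y_t(\Q_\ell)\ne\emptyset$.
\item If $\ell=p$ then $Y_t$ has period $N$, and its Jacobian has good reduction with exactly $N$ points over $\F_p$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The real place.} One of the $e_i$ is defined over $\R$, and on $e_i\backslash D\cong\Aff^1_\R$ the function $t$ is a polynomial of degree $n$. This settles the case of odd $n$.

Let $n$ be even. Identify $D_\R$ with $E_\R$, given by an equation $y^2=x^3+ax+b$. Choose a rational function $w$ on $Y$ with a simple zero along $D$. The restriction of $tw^n$ to $D$ has divisor $-nG$, for a divisor $G$ of class $T$. Put $T_2=\frac n2T$. Then $\frac n2G\sim(T_2)-(O)$, so up to a constant and a square this restriction equals $x-x(T_2)$. By Lemma~\ref{lem:E} the cubic has three real roots and $x(T_2)$ is the largest. So $x-x(T_2)$ has opposite signs on the two circles of $D(\R)$. Since $w^n\geq0$, the function $t$ tends to $+\infty$ at a general point of one circle, and to $-\infty$ at a general point of the other.

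The boundary of a connected component of $(S\backslash D)(\R)$ is a non-empty union of these circles. Since $S(\R)$ is connected, some component has both circles in its boundary. On this component, viewed inside $(Y\backslash D)(\R)$, the function $t$ takes every real value.

\emph{The primes $\ell\ne p$.} As $S(\Q)\neq\emptyset$, the $\Q_\ell$-points of $S$, and hence of $Y$, are Zariski dense. So some smooth fibre has a $\Q_\ell$-point, and then so do all nearby fibres.

\emph{The prime $p$.} By the definition of $c$ we have $D_{\Q_p}\cong Z/\ker\hat\pi$, and $\ker\hat\pi\cong\mu_n$. So $Z$ is a geometrically connected $\mu_n$-torsor over $D_{\Q_p}$. Consider the Kummer sequence
\[
0\to\Q_p^\times/\Q_p^{\times n}\to\HH^1(D_{\Q_p},\mu_n)\to(\Pic D_{\Q_p})[n]\to0.
\]
The image of $Z$ on the right has order $n$. It is killed by pullback to $Z$, which on $\Pic^0$ is the isogeny $\pi$. Hence it generates $\langle T\rangle$. By changing the isomorphism $\ker\hat\pi\cong\mu_n$ we can make it any given generator.

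On the open set $Y^*=\{t\neq0\}$ of $Y_{\Q_p}$ the function $1/t$ has divisor $nD$. For $\lambda\in\Q_p^\times$, the normalisation $Y^\lambda$ of the cover $w^n=\lambda/t$ is therefore a $\mu_n$-torsor over $Y^*$. The morphism $w\colon Y^\lambda\to\Aff^1$ is proper. Its fibre over $w\ne0$ is $Y_t$ with $t=\lambda/w^n$. Its fibre over $0$ is the restriction of the torsor to $D$, so the morphism is smooth over a neighbourhood of $0$. This restriction maps to $\pm\mathcal O_Y(D)|_D=\pm T$ in the Kummer sequence, and changing $\lambda$ twists it by an arbitrary element on the left. So for a suitable $\lambda$ the fibre over $0$ is isomorphic to $Z$.

In a smooth proper family over $\Q_p$, having a point over a given finite extension is an open and closed condition on the base. There are finitely many extensions of degree at most $N$. So the fibres for small $w$ have the same index as $Z$, and thus have period $N$. Near $w=0$ the relative Jacobian has a Weierstrass equation whose coefficients are regular in $w$, and which specialises to a minimal equation of $E'$. So for small $w$ the Jacobian has the same good reduction as $E'$. We let $\Omega_p$ be the set of $\lambda/w^n$ with $w\ne0$ small.
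\end{proof}

\section{A Weierstrass model over the integers}\label{sec:model}

We keep the notation of the previous section. Let $J\to\PP^1_\Q$ be the minimal regular model of the Jacobian $J_\eta$ of the generic fibre $Y_\eta$. Over $\bar\Q$ the Jacobian fibration of a relatively minimal genus one fibration on a rational surface is again rational, and it has the same fibre types apart from multiplicities \cite[Theorem~5.3.1 and Proposition~5.6.1]{CD}. So all fibres of $J$ are geometrically integral, and $J_\infty$ is smooth. Hence $J$ coincides with its Weierstrass model
\begin{equation}\label{eq:W}
y^2=x^3+f_0(t)x+g_0(t),\qquad f_0,g_0\in\Q[t],\quad\deg f_0\le4,\quad\deg g_0\le6.
\end{equation}

\begin{dfn}
Let $U\subseteq\Aff^3_\Q$ be the affine surface \eqref{eq:W}, and put $J^\circ=J\backslash J_\infty$.
\end{dfn}

\begin{lem}\label{lem:U}
The surface $U$ is an ample log K3 surface with smooth boundary. We have $\Br U=\Br J^\circ=\Br\Q\oplus B$, where $B$ is the group of classes vanishing on the zero section. The group $B$ is finite.
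\end{lem}

\begin{proof}
Contracting the zero section of $J$ gives a smooth sextic $X\subseteq\PP(1,1,2,3)$, which is a del Pezzo surface of degree $1$. The image $C$ of $J_\infty$ is a smooth anticanonical curve with complement $U$. Since $X(\mathbb C)$ is simply connected, $\pi_1(U(\mathbb C))$ is normally generated by a small loop around $C$. We can take this loop inside a $-1$-curve. Such a curve meets $U$ in an affine line, so the loop is trivial.

On the proper curve $J_\eta$ the corestrictions of the residues of a Brauer class sum to zero. So a class on $J_\eta\backslash\{O\}$ is unramified at $O$, and purity gives $\Br U=\Br J^\circ$. The zero section of $J^\circ$ is an affine line and has Brauer group $\Br\Q$, which gives the decomposition. Finiteness is a case of \cite[Theorem~1.1]{BL}.
\end{proof}

\subsection{The obstruction coming from $Y$}

\begin{lem}\label{lem:A}
There is a class $\cA\in B$ with $N\cA=0$ such that $\cA(P)=\langle P,Y_t\rangle$ for every point $P\in U(\Q_v)$ on a smooth fibre $J_t$. If $n=1$ then $\cA$ is algebraic.
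\end{lem}

\begin{proof}
Let $V\subseteq\Aff^1$ be the locus of smooth fibres, which is the same for $Y$ and $J$. Then $Y_V$ is a torsor under $J_V$. The Leray spectral sequence identifies $\HH^1(V,J_V)$ with the group of classes in $\Br J_V$ vanishing on the zero section, compatibly with base change. Let $\cA$ correspond to $Y_V$. This gives the formula for $\cA(P)$, and $N\cA=0$ by Lemma~\ref{lem:pencil}. If $n=1$ then $e_1$ is a section over $\bar\Q$, so $\cA$ is algebraic.

We have to show that $\cA$ is unramified along the fibre over a closed point $b\in\Aff^1\backslash V$. Let $t_0\in\bar\Q$ lie over $b$. The fibre $Y_{t_0}$ is reduced, so $Y_\eta$ has a point over $\bar\Q((t-t_0))$, and $\cA$ vanishes over this field. Hence the residue along the geometrically integral curve $J_b$ is trivial over $\bar\Q$. It therefore comes from a character of the residue field of $b$. The zero section meets $J_b$ transversally in a smooth point, so this character is the residue at $b$ of the restriction of $\cA$ to the zero section. That restriction is zero.
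\end{proof}

\begin{thm}\label{thm:model}
The surface $U$ has a model $\cU\colon y^2=x^3+f(t)x+g(t)$, with $f,g\in\Z[t]$ of degree at most $4$ and $6$, which has the following properties.
\begin{enumerate}
\item The set $\cU(\Ad)$ is non-empty.
\item The invariant of $\cA$ is zero on $U(\R)$ and on $\cU(\Z_\ell)$ for $\ell\ne p$. It is nowhere zero on $\cU(\Z_p)$.
\item Every subgroup of $B\cong\Br U/\Br\Q$ which obstructs the integral Hasse principle contains an element of order $N$.
\end{enumerate}
In particular $\cA$ gives an obstruction of order $N$.
\end{thm}

\begin{proof}
Choose a finite set of primes $\Sigma\ni p$ such that for $\ell\notin\Sigma$ the equation \eqref{eq:W} has coefficients in $\Z_\ell$, has solutions in $\Z_\ell$, and all of $B$ vanishes on these solutions. This is possible because $U$ is smooth and geometrically integral and $B$ is finite. Let $\Z_\Sigma$ be the ring obtained from $\Z$ by inverting $\Sigma$.

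By strong approximation there is an $a\in\Z_\Sigma$ which lies in $\Omega_\ell$ for all $\ell\in\Sigma$. For $v=\infty$ and for $v\in\Sigma\backslash\{p\}$ choose a point $P_v\neq O$ of $J_a(\Q_v)$ so close to $O$ that $B$ vanishes at $P_v$. Next choose $u\in\Z_\Sigma^\times$ as follows. At $p$ we ask that $y^2=x^3+u^4f_0(a)x+u^6g_0(a)$ is integral with unit discriminant. This is possible as $p\ge5$ and $J_a$ has good reduction. At the other primes $\ell\in\Sigma$ we take $u$ so divisible that this equation and the point $(u^2x(P_\ell),u^3y(P_\ell))$ are integral.

Finally take a positive integer $b\in\Z_\Sigma^\times$ so divisible that $a+b\Z_\ell\subseteq\Omega_\ell$ for all $\ell\in\Sigma$, and that
\[
f(t)=u^4f_0(a+bt)\quad\text{and}\quad g(t)=u^6g_0(a+bt)
\]
have integer coefficients and are constant modulo $p$. This defines $\cU$. Over $\Z_\Sigma$ it is isomorphic to \eqref{eq:W} by $(t,x,y)\mapsto(a+bt,u^{-2}x,u^{-3}y)$.

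We first prove the second statement. For $\ell\notin\Sigma$ it holds by the choice of $\Sigma$. For $\ell\in\Sigma$ an integral point $P$ lies on a fibre $J_\tau$ with $\tau\in\Omega_\ell$. If $\ell\ne p$ then $Y_\tau$ is a trivial torsor and $\cA(P)=0$. For the same reason $\cA$ vanishes at all real points on smooth fibres, and these are dense in $U(\R)$. If $\ell=p$ then $\langle\ ,Y_\tau\rangle$ is a character of $J_\tau(\Q_p)$ of order $N$. As $p\nmid N$, it is trivial on the kernel of reduction. So it comes from a character of order $N$ of the group $J_\tau(\F_p)$, which has $N$ elements. This character is injective. Our equation for $J_\tau$ has unit discriminant and $P$ has integral coordinates, so $P$ does not reduce to $O$. Hence $\cA(P)\ne0$.

For the other two statements choose any $P_\ell\in\cU(\Z_\ell)$ for $\ell\notin\Sigma$. We now have points $P_v$ at which $B$ vanishes for all $v\ne p$, and they are integral at the finite places. Let $\Gamma$ be the $N$-torsion subgroup of $J_a(\Q_p)$. It maps isomorphically onto $J_a(\F_p)\cong\Z/N\Z$, so its non-zero elements lie in $\cU(\Z_p)$. This proves the first statement.

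By Proposition~\ref{prop:tate} evaluation defines a homomorphism $B\to\Hom(\Gamma,\Q/\Z)$. If a subgroup $B'$ does not surject onto $\Hom(\Gamma,\Q/\Z)$, then it vanishes at some non-zero $P_p\in\Gamma$, and $(P_v)$ is orthogonal to $B'$. So an obstructing subgroup has $\Z/N\Z$ as a quotient, and contains an element of order $N$. Applying this to the group generated by $\cA$ shows that $\cA$ has order exactly $N$.
\end{proof}

Together with Theorem~\ref{thm:upper} this proves Theorem~\ref{thm:A}. The case $n=1$ and Lemma~\ref{lem:algsmooth} give the statement about algebraic obstructions in the introduction.

\section{Examples with a prescribed Brauer group}\label{sec:any}

We now use blowups of a toric surface in points of its boundary. Such surfaces are familiar from the theory of cluster varieties \cite{GHK}.

\begin{lem}\label{lem:cluster}
Let $P,Q$ be irreducible polynomials over $\Q$ with non-zero constant terms, and let $K_1$ and $K_2$ be the fields they define.
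\begin{enumerate}
\item The equations $xu=P(y)$ and $yv=Q(x)$ define a $\Q$-rational log K3 surface $U\subseteq\Aff^4_\Q$ whose boundary is a cycle of four curves.
\item The group $\Br_1U/\Br\Q$ is isomorphic to the group of pairs $\chi_1,\chi_2\in\HH^1(\Q,\Q/\Z)$ with $\chi_j|_{K_j}=0$. A pair corresponds to the sum of cyclic algebras $(\chi_1,x)+(\chi_2,y)$.
\item If $Q$ has a positive and a negative real root then $\Br U=\Br_1U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the blowup of $\PP^1\times\PP^1$ in the closed points $\{x=P(y)=0\}$ and $\{y=Q(x)=0\}$. The strict transform $C$ of the toric boundary is an anticanonical cycle of four curves. The functions $x$ and $y$ have no common zero on $U$, and on the charts $x\ne0$ and $y\ne0$ one sees that $U=X\backslash C$. So $U$ is the union of the torus $\mathbb G_m^2$ with coordinates $x,y$ and two prime divisors
\[
\{x=0\}\cong\Aff^1_{K_1}\quad\text{and}\quad\{y=0\}\cong\Aff^1_{K_2},
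\]
along which $x$ and $y$ are uniformisers. The fundamental group $\Z^2$ of the complex torus surjects onto that of $U(\mathbb C)$. It is generated by small loops around these divisors, so $\Ubar$ is simply connected.

The algebraic classes on $\mathbb G_m^2$ form the group $\HH^2(\Q,\bar\Q^\times\oplus\Z^2)$. The geometric Brauer group of the torus is $\Q/\Z(-1)$. Its group of invariants has order $2$ and is generated by the quaternion algebra $(x,y)$. So modulo constants every class on the torus is uniquely of the form
\[
(\chi_1,x)+(\chi_2,y)+\varepsilon(x,y),\qquad\varepsilon\in\{0,1\}.
\]
For $\varepsilon=0$ the residues along the two divisors are $\chi_1|_{K_1}$ and $\chi_2|_{K_2}$ up to sign, which proves the second statement. For $\varepsilon=1$, the vanishing of the residue along $y=0$ means that $\chi_2|_{K_2}$ cuts out $K_2(\sqrt{x_0})$, where $x_0\in K_2$ is the root of $Q$ defining $K_2$. This field is then abelian over $\Q$. That is impossible if it has both real and non-real places.
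\end{proof}

Fix a non-trivial finite abelian group $B$. Write its dual $G=\Hom(B,\Q/\Z)$ as a direct sum of cyclic groups with generators $g_0,\ldots,g_r$ of orders $n_0,\ldots,n_r\ge2$. In our model each prime will contribute a subset of a subgroup of $G$ with two generators, so we need the following lemma. For elementary abelian $2$-groups such decompositions are studied in \cite{Many}.

\begin{lem}\label{lem:sumset}
Put $A_0=\{jg_0:0<j<n_0\}$ and $A_i=\{0\}\cup\{jg_i,\ jg_i+g_0:0<j<n_i\}$ for $i\ge1$. Then $A_0+\cdots+A_r=G\backslash\{0\}$.
\end{lem}

\begin{proof}
Let $H$ be generated by $g_0,\ldots,g_{i-1}$, and suppose that $A_0+\cdots+A_{i-1}=H\backslash\{0\}$. For $0<j<n_i$ the translates of this set by $jg_i$ and $jg_i+g_0$ omit different elements of $jg_i+H$, so together they cover this coset. The only element of $A_i$ in $H$ is $0$. The lemma follows by induction.
\end{proof}

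Choose distinct primes $p_0,\ldots,p_r\equiv1\bmod 2|G|$ with primitive roots $\gamma_i$, and let $M$ be their product. Put $G_1=\langle g_1,\ldots,g_r\rangle$ and $G_2=\langle g_0\rangle$. Define surjections $\psi_j\colon(\Z/M\Z)^\times=\prod\F_{p_i}^\times\to G_j$ by
\[
\psi_1(\gamma_0)=0,\qquad\psi_1(\gamma_i)=g_i\ \ (i\ge1),\qquad\psi_2(\gamma_i)=g_0\ \ (i\ge0).
\]
Both vanish on $-1\in\F_{p_i}^\times$ for each $i$. They thus cut out totally real fields $K_j\subseteq\Q(\zeta_M)$ with Galois groups $G_j$. Choose non-zero algebraic integers $\theta_j$ generating $K_j$. As $K_2\ne\Q$ we can take $\theta_2$ of trace zero, so that it has conjugates of both signs. Let $e$ be a positive integer divisible by $M$ and by the norms and discriminants of $\theta_1$ and $\theta_2$. Put
\[
P(y)=\Norm_{K_1/\Q}(1+e\theta_1y)\quad\text{and}\quad Q(x)=\Norm_{K_2/\Q}(1+e\theta_2x).
\]
By interpolation and the Chinese remainder theorem there is an $R\in\Z[x]$ which induces the following functions on the fields $\F_{p_i}$.
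\begin{itemize}
\item On $\F_{p_0}$ we have $R(\gamma_0^j)=\gamma_0^j$ for $0<j<n_0$, and $R=0$ elsewhere.
\item On $\F_{p_i}$ with $i\ge1$ we have $R(\gamma_i^j)=1$ for $0\le j<n_i$, we have $R(-\gamma_i^j)=\gamma_i$ for $0<j<n_i$, and $R=0$ elsewhere.
\end{itemize}
The listed arguments are distinct because $p_i-1\ge2n_i$.

\begin{thm}\label{thm:any}
The scheme $\cU\subseteq\Aff^5_\Z$ defined by
\[
xu=P(y),\qquad yv=Q(x),\qquad y=R(x)+Mz
\]
has the properties stated in Theorem~\ref{thm:B}.
\end{thm}

\begin{proof}
Over $\Z[1/M]$ we can eliminate $z$. So Lemma~\ref{lem:cluster} shows that $U$ is a log K3 surface of the required kind, and that
\[
\Br U/\Br\Q=\Br_1U/\Br\Q\cong\Hom(G_1\oplus G_2,\Q/\Z)=B.
\]

Modulo a prime $\ell$ the polynomials $P$ and $Q$ equal $1$ if $\ell\mid e$, and they are separable otherwise. Over $\Z[1/M]$ the charts $y\ne0$ and $x\ne0$ cover $\cU$, and they are open in the hypersurfaces $xu=P(y)$ and $yv=Q(x)$. These are smooth with geometrically integral fibres, and the charts meet in every fibre. Modulo $p_i$ we eliminate $y$, and the equations become $xu=R(x)v=1$. Their Jacobian matrix with respect to $u$ and $v$ is invertible, and the fibre is a non-empty open subset of the $(x,z)$-plane. Hence $\cU$ is smooth over $\Z$ with geometrically integral fibres.

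The invariant of $(\chi_1,x)+(\chi_2,y)$ at a $\Q_v$-point with $xy\neq0$ is the value of $(\chi_1,\chi_2)\in B$ at
\[
\phi_v=\rec_v(x)|_{K_1}+\rec_v(y)|_{K_2}\in G_1\oplus G_2=G.
\]
Such points are dense, so it suffices to consider them. If $v$ is not one of the $p_i$ then $x=y=1$ gives a local point, which is integral if $v$ is finite. We claim that $\phi_v=0$ at all real or integral points for these $v$. At the real place this holds because the $K_j$ are totally real. At a prime $\ell\nmid M$ the field $K_1$ is unramified, so the first term vanishes if $x$ is a unit. If $x$ is not a unit then $P$ has a root modulo $\ell$. Then $\ell\nmid e$, and $\ell$ splits completely in the Galois extension $K_1$, so the first term vanishes again. The second term is treated in the same way.

At $p_i$ both $x$ and $y$ are units. The possible reductions $\bar x$ are exactly the elements of $\F_{p_i}^\times$ with $R(\bar x)\ne0$, and the reduction of $y$ is $R(\bar x)$. By the explicit reciprocity law for cyclotomic fields,
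\[
-\phi_{p_i}=\psi_1(\bar x)+\psi_2(R(\bar x)).
\]
By the choice of $R$ the right-hand side ranges over $A_i$. So by Lemma~\ref{lem:sumset} the image of $\sum_v\phi_v$ on $\cU(\Ad)$ is $G\backslash\{0\}$. This set is non-empty and does not contain $0$, so $B$ obstructs the integral Hasse principle. A proper subgroup of $B$ is killed by some non-zero element of $G$, so it does not.
\end{proof}

\begin{remark}
For a single prime order the equations can be made very short. Let $\Phi_{29}$ be the $29$th cyclotomic polynomial and consider
\[
(29yv+2)\,u=\Phi_{29}(29y).
\]
With $x=29yv+2$ this is the log K3 surface of Lemma~\ref{lem:cluster} for $P(y)=\Phi_{29}(29y)$ and $Q(x)=(x-2)/29$. It is everywhere locally soluble: take $y=v=1$ over $\Z_2$, and $y=0$ elsewhere. Let $\chi$ be a character of order $7$ and conductor $29$. If $x$ is not a unit at a $\Z_\ell$-point then $\ell\equiv1\bmod29$. So the invariant of $(\chi,x)$ vanishes away from $29$. At $29$ it is constant and non-zero, since $x$ reduces to the primitive root $2$. This is an algebraic obstruction of order $7$.
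\end{remark}

\end{document}
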